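\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\def\d{\mathrm{d}}
\def\lawis{\buildrel \mathrm{d} \over \sim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\id}{\mathbf{1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Exact solutions in distorted optimal transport\\ with inverse S-shaped distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distorted optimal transport looks for a coupling of given marginals with the smallest distorted expected cost. For the inverse S-shaped distortions of decision theory the problem is non-convex, and even for the linear cost its solution was known only under restrictive conditions. We solve it for the linear cost, every inverse S-shaped distortion, and any number of marginals with decreasing densities. The minimal cost is given by an integral formula, an optimal coupling is constructed, and strong duality holds with distortion functions as the dual variables. The same results hold for any two convex transforms of the normal law, such as log-normal and gamma laws, and for any number of them under a tail condition. The main step is to show that one coupling attains a whole totally ordered family of convolution bounds. This also gives the worst-case value of every S-shaped distortion risk measure with bounded weights, and solves the classic multi-marginal problem for S-shaped utilities of a sum.
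\end{abstract}

\section{Introduction}

A transport problem prescribes the distributions of several random variables and asks for the best way to join them. In the classic theory (\cite{V09}), a coupling is judged by its expected cost. \cite{LWWZ23} replaced the expectation by a distorted expectation $\EE^h$, which weights the quantiles of the cost according to a distortion function $h$. With $n\ge2$ marginals and the linear cost, the problem is
\begin{equation}\label{eq:main}
\mbox{to minimize } \EE^h[X_1+\dots+X_n] \mbox{ subject to } X_i\lawis\mu_i,~i=1,\dots,n.
\end{equation}
In risk management, \eqref{eq:main} and its maximization counterpart are called robust risk aggregation.

The distortions found in experiments are inverse S-shaped (ISS), meaning first concave and then convex (\cite{TK92}). For these, two results on \eqref{eq:main} are available. \cite{WXZ19} bounded the cost from below using the convex envelope of $h$. For a strictly ISS $h$, their bound is attained only if the upper tails of the marginals can be coupled with a constant sum, which is impossible for unbounded losses. \cite{LWWZ23} showed, for $n=2$ and a strictly ISS $h$ with inflection point $p$, that one copula is optimal for all marginals exactly when $h'(p^+)\ge h'(0^+)$. This forces a kink, and it excludes the usual parametric families. They left open the solution for given marginals, strong duality for non-convex $h$, and the multi-marginal problem. Later work on distorted transport concerns costs depending on absolute values (\cite{WZ26}) and the existence of optimizers (\cite{LSW26}).

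Among the S-shaped (SS) distortions, exact results are known for the Value-at-Risk (VaR) and the Range-Value-at-Risk (RVaR). The worst-case VaR of two risks is due to \cite{M81} and \cite{R82}. For decreasing densities, the smallest sum in convex order and the worst-case VaR were obtained by \cite{WW11}, \cite{WPY13}, \cite{BJW14} and \cite{JHW16}. The convolution bounds of \cite{BLLW25} unify these results and are sharp for RVaR with decreasing densities; \cite{LLT25} treat increasing densities. All these formulas concern a single interval of quantile levels. An SS distortion is a mixture of RVaRs over nested intervals, and their worst cases are in general incompatible. To our knowledge, no sharp formula was known for general SS or ISS distortions, even for two exponential marginals.

In this paper we solve \eqref{eq:main} for all ISS distortions and all marginals with decreasing densities. After the preliminaries in Section \ref{sec:2}, we study in Section \ref{sec:3} the functionals
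$$\Psi_{b,c}(S)=\max\{\E[(S\wedge c)\id_E]:\p(E)=b\}.$$
Although RVaRs cannot be maximized together, we show that these functionals can, provided the pairs $(b,c)$ are totally ordered (Theorem \ref{th:chain}). The maximizer, which we call a staircase coupling, has a comonotonic part, a part with constant sum, and a part in which one large coordinate is matched with $n-1$ small ones. The first and third parts draw on the same small values. Hence the coupling is in general neither an ordinal sum nor induced by a map.

In Section \ref{sec:4}, this reduces \eqref{eq:main} to a one-dimensional minimization for each level of the cost, and yields a formula for the optimal value (Theorem \ref{th:iss}). We also prove strong duality (Theorem \ref{th:dual}). Besides decreasing densities, the results cover convex transforms of the normal law, with a tail condition when $n\ge3$. Section \ref{sec:5} gives the worst-case values of SS distortion risk measures (Theorem \ref{th:ss}) and of S-shaped expected utilities (Theorem \ref{th:utility}). Section \ref{sec:6} works out an example, and Section \ref{sec:7} lists what remains open. Apart from textbook facts, the proofs use one external result, the joint mixability theorem of \cite{WW16}.

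\section{The setting and some preliminaries}\label{sec:2}

\subsection{Distorted expectations}

Throughout, $\mu_1,\dots,\mu_n$ are probability measures on $[0,\infty)$ with finite means, and $m$ is the sum of these means. A coupling is a random vector on an atomless probability space with $X_i\lawis\mu_i$, and $S=X_1+\dots+X_n$. Monotonicity is understood in the non-strict sense, vectors are compared component-wise, and $0\cdot\infty=0$.

It is convenient to count quantile levels from the top. For $X\ge0$, let $q_X(t)$ be the left $(1-t)$-quantile of $X$, so that $q_X$ is decreasing on $(0,1)$. We extend it to $[0,1]$ by limits and write $q_i=q_{X_i}$. A distortion function is here an increasing, absolutely continuous $h:[0,1]\to[0,\infty)$ with $h(0)=0$; the normalization $h(1)=1$ is not needed. Its distorted expectation is
$$\EE^h[X]=\int_0^\infty h(\p(X>z))\,\d z=\int_0^1q_X(t)h'(t)\,\d t.$$
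We say that $h$ is ISS with inflection point $p\in(0,1)$ if it is concave on $[0,p]$ and convex on $[p,1]$. It is SS if it is convex on $[0,p]$ and concave on $[p,1]$.

For $b\in[0,1]$ and $c\in[0,\infty]$ we have $\Psi_{b,c}(S)=\int_0^b(q_S(t)\wedge c)\,\d t$. Consequently, for $0\le a\le b$,
\begin{equation}\label{eq:rvar}
\int_a^bq_S(t)\,\d t=\max_{c\in[0,\infty]}\{\Psi_{b,c}(S)-ac\},\quad\mbox{with the maximum attained at }c=q_S(a).
\end{equation}

\subsection{Convolution bounds}

Write $|\beta|=\beta_1+\dots+\beta_n$ and $\Delta_b=\{\beta\in[0,\infty)^n:|\beta|\le b\}$. For $\beta\in\Delta_b$, put
$$u_i=b-\sum_{k\ne i}\beta_k,\qquad M_b(\beta)=\sum_{i=1}^n\int_{\beta_i}^{u_i}q_i(t)\,\d t.$$
We call $[\beta_i,u_i]$ the $i$-th \emph{window}. All windows have length $b-|\beta|$. Define
\begin{equation}\label{eq:G}
G(b,c)=\min_{\beta\in\Delta_b}\{c|\beta|+M_b(\beta)\},\qquad b\in[0,1],~c\in[0,\infty].
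\end{equation}
The function $G(b,\cdot)$ is increasing and concave, and $0\le G(b,c)\le bc$. Minimizers tend to $0$ as $c\to\infty$, so $G(b,c)\uparrow M_b(0)=G(b,\infty)$. Let $D(b,z)$ be the right derivative of $G(b,\cdot)$ at $z$. It is the smallest value of $|\beta|$ among the minimizers for $G(b,z)$, it decreases in $z$, and
$$G(b,c)=\int_0^cD(b,z)\,\d z.$$

The following is a form of the RVaR inequality of \cite{ELW18}, on which the bounds of \cite{BLLW25} are based.

\begin{lemma}\label{lem:bound}
Every coupling satisfies $\Psi_{b,c}(S)\le G(b,c)$, and $\int_{|\beta|}^bq_S(t)\,\d t\le M_b(\beta)$ for $\beta\in\Delta_b$.
\end{lemma}
\begin{proof}
Write $X_i=q_i(U_i)$ with $U_i$ uniform on $[0,1]$. Given $\beta\in\Delta_b$ and an event $E$ of probability $b$, choose $W\subseteq E\cap\bigcap_i\{U_i>\beta_i\}$ of probability $b-|\beta|$. Then $\E[X_i\id_W]\le\int_{\beta_i}^{u_i}q_i(t)\,\d t$, and so $\E[(S\wedge c)\id_E]\le c|\beta|+M_b(\beta)$. This gives the first claim, and the second follows from \eqref{eq:rvar}.
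\end{proof}

\subsection{Two classes of marginals}

We consider the following conditions.
\begin{enumerate}[(A)]
\item Each $q_i$ is convex. Equivalently, $\mu_i$ has a decreasing density on its support, apart from a possible atom at the left endpoint.
\item Each $\mu_i$ is the law of $k_i(Z)$, where $Z$ is standard normal and $k_i:\R\to[0,\infty)$ is strictly increasing and convex.
\end{enumerate}
Class (A) contains the uniform, exponential and Pareto laws. Class (B) contains the log-normal, gamma and Pareto laws; see \cite{vZ64} for convex transforms. The marginals need not be identical or belong to one parametric family. In both classes $q_i:[0,1]\to[0,\infty]$ is continuous, and it is finite on $(0,1]$.

Under either condition, let
$$V(b)=\inf\left\{\frac{M_b(\beta)}{b-|\beta|}:\beta\in\Delta_b,~|\beta|<b\right\}\mbox{ for }b\in(0,1],\qquad V(0)=\sum_{i=1}^nq_i(0).$$
This is the convolution bound on the $(1-b)$-quantile of $S$. With $\beta=b\theta$, the ratio equals
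\begin{equation}\label{eq:ratio}
\sum_{i=1}^n\int_0^1q_i\big(b\theta_i+tb(1-|\theta|)\big)\,\d t,
\end{equation}
which is a continuous $[0,\infty]$-valued function of $(b,\theta)\in[0,1]\times\Delta_1$. Thus $V(b)$ is the minimum of \eqref{eq:ratio} over $\Delta_1$. It follows that $V$ is continuous, decreasing, and finite on $(0,1]$. Under (B) it is strictly decreasing.

\section{Attaining a chain of bounds}\label{sec:3}

In this section we assume (A) or (B), unless stated otherwise.

\subsection{The largest admissible windows}

For $\beta\in\Delta_b$, define
$$s_i(b,\beta)=q_i(\beta_i)+\sum_{j\ne i}q_j(u_j)=-\frac{\partial M_b}{\partial\beta_i}(\beta).$$
This is the sum obtained by taking the largest value in window $i$ and the smallest value in every other window. It is continuous in $(b,\beta)$, decreasing in $b$, and increasing in $\beta_k$ for $k\ne i$. We first record the convexity property that (A) and (B) share.

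\begin{lemma}\label{lem:path}
Let $b>0$, and let $\beta\le\beta'$ be points of $\Delta_b$ at which $s_1,\dots,s_n$ are finite. There is a smooth increasing path $(\beta^t)_{t\in[0,1]}$ from $\beta$ to $\beta'$ such that $t\mapsto s_i(b,\beta^t)$ is convex for every $i$.
\end{lemma}
\begin{proof}
Under (A), take the line segment.

Assume (B), and let $\overline N$ and $\varphi$ be the standard normal survival function and density. Since $q_i(0)=\infty$, all coordinates of $\beta$ and $\beta'$ lie in $(0,1)$. Let $\beta_i^t=\overline N(y_i(t))$, with $y_i$ affine and chosen to match the endpoints. This path is increasing, so it stays in $\Delta_b$. Define $x_j(t)\in\R$ by $\overline N(x_j(t))=b-\sum_{k\ne j}\beta_k^t$. Then $s_i(b,\beta^t)=k_i(y_i(t))+\sum_{j\ne i}k_j(x_j(t))$, and it suffices to show that each $x_j$ is convex.

Fix $j$, and put $w_j=x_j$ and $w_k=y_k$ for $k\ne j$. Differentiating $\sum_k\overline N(w_k)=b$ twice gives
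$$\sum_k\varphi(w_k)\dot w_k=0,\qquad\varphi(w_j)\ddot w_j=\sum_kw_k\varphi(w_k)\dot w_k^2.$$
If no $w_k$ is negative, then $\ddot w_j\ge0$. Suppose that $w_l<0$. As $b\le1$, we have $\sum_{k\ne l}\overline N(w_k)\le\overline N(|w_l|)$, so $w_k\ge|w_l|$ for $k\ne l$. The function
$$w\mapsto\frac{w\overline N(w)}{\varphi(w)}=\int_0^\infty e^{-v-v^2/(2w^2)}\,\d v$$
is increasing on $(0,\infty)$. Hence $\sum_{k\ne l}\varphi(w_k)/w_k\le\varphi(w_l)/|w_l|$. By the Cauchy--Schwarz inequality,
$$\varphi(w_l)^2\dot w_l^2=\Big(\sum_{k\ne l}\varphi(w_k)\dot w_k\Big)^2\le\frac{\varphi(w_l)}{|w_l|}\sum_{k\ne l}w_k\varphi(w_k)\dot w_k^2.$$
This again gives $\ddot w_j\ge0$.
\end{proof}

Next, consider the set
$$P(b,c)=\{\beta\in\Delta_b:s_i(b,\beta)\le c\mbox{ for all }i\}.$$
Its least element corresponds to the largest windows on which no $s_i$ exceeds $c$. The argument for its existence is the usual one for systems of inequalities with this sign pattern; compare \cite{CV72}.

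\begin{lemma}\label{lem:least}
\begin{enumerate}[(i)]
\item For $c\ge V(b)$, the set $P(b,c)$ has a least element $\beta(b,c)$, which decreases in $b$ and in $c$. If $\beta_i(b,c)>0$, then $s_i(b,\beta(b,c))=c$.
\item For $c\ge V(b)$, the vector $\beta(b,c)$ attains the minimum in \eqref{eq:G}. Moreover, $G(b,c)=bc$ for $c\le V(b)$, and
\begin{equation}\label{eq:D}
D(b,z)=\begin{cases}b,&0\le z<V(b),\\|\beta(b,z)|,&V(b)\le z<\infty.\end{cases}
\end{equation}
\item Let $(b_k,c_k)\to(b,c)$ with $c_k\ge V(b_k)$. If the sequence is decreasing, or if it is increasing and $c>V(b)$, then $\beta(b_k,c_k)\to\beta(b,c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $b=0$ is immediate, so let $b>0$. Write $f_c(\beta)=c|\beta|+M_b(\beta)$. If $c<\infty$ and $\beta$ minimizes $f_c$ with $|\beta|<b$, then each $\beta_i$ can be increased, so $c-s_i(b,\beta)\ge0$. That is,
\begin{equation}\label{eq:foc}
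\mbox{every minimizer of $f_c$ with $|\beta|<b$ belongs to $P(b,c)$.}
\end{equation}
The definition of $V$ gives $f_c(\beta)\ge bc+(V(b)-c)(b-|\beta|)$. Hence $G(b,c)=bc$ for $c\le V(b)$. It also gives $G(b,c)<bc$ for $c>V(b)$.

Let $\hat\beta=b\hat\theta$, where $\hat\theta$ minimizes \eqref{eq:ratio}. Then $\hat\beta$ minimizes $f_{V(b)}$, and $\hat\beta\in P(b,V(b))$. Indeed, if $|\hat\beta|<b$, this is \eqref{eq:foc}. If $|\hat\beta|=b$, every $s_i(b,\hat\beta)$ equals $\sum_jq_j(\hat\beta_j)=V(b)$.

(i) The set $P(b,c)$ is compact and contains $\hat\beta$. It is closed under component-wise minima: if $\beta,\beta'\in P(b,c)$ and $\beta_i\le\beta_i'$, then $s_i(b,\beta\wedge\beta')\le s_i(b,\beta)\le c$. So an element minimizing $|\beta|$ is the least element. Since $P(b,c)$ grows with $b$ and $c$, its least element decreases. If $\beta_i>0$ and $s_i<c$ at the least element, a small decrease of $\beta_i$ keeps $s_i<c$ and increases no other $s_k$. This is a contradiction.

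(ii) For $c=\infty$ we have $\beta(b,c)=0$, which is a minimizer. For $V(b)\le c<\infty$, some minimizer $\beta'$ of $f_c$ lies in $P(b,c)$. If $c=V(b)$, take $\hat\beta$. If $c>V(b)$, any minimizer will do, since $G(b,c)<bc$ forces $|\beta'|<b$. Join $\beta(b,c)$ to $\beta'$ by the path in Lemma \ref{lem:path}. Along it $s_i\le c$, so
$$\frac{\d}{\d t}f_c(\beta^t)=\sum_i\big(c-s_i(b,\beta^t)\big)\dot\beta_i^t\ge0.$$
Thus $\beta(b,c)$ is a minimizer. By \eqref{eq:foc}, no minimizer has a smaller value of $|\beta|$, and \eqref{eq:D} follows.

(iii) For a decreasing sequence, $\beta(b_k,c_k)$ increases to a limit that is at most $\beta(b,c)$. The limit lies in $P(b,c)$ by continuity, so it equals $\beta(b,c)$.

For an increasing sequence, $\beta(b_k,c_k)\ge\beta(b,c)$. It is enough to find points $\beta'$ arbitrarily close to $\beta(b,c)$ with $|\beta'|<b$ and all $s_i(b,\beta')<c$, because such points belong to $P(b_k,c_k)$ for large $k$. If $c=\infty$, take $\beta'=(\varepsilon,\dots,\varepsilon)$. If $c<\infty$, then $|\beta(b,c)|<b$ by (ii). Join $\beta(b,c)$ to $\hat\beta$ by the path in Lemma \ref{lem:path}. As $s_i(b,\hat\beta)\le V(b)<c$, convexity gives $s_i(b,\beta^t)<c$ for $t>0$. Take $\beta'=\beta^t$ with $t$ small.
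\end{proof}

For identical marginals with quantile function $q$, the least element has equal coordinates. So for $z\ge V(b)$, the value $D(b,z)$ is $n$ times the smallest $t$ with $q(t)+(n-1)q(b-(n-1)t)\le z$.

\subsection{Staircase couplings}

Distributions are \emph{jointly mixable} if they have a coupling with a constant sum. We use the following result of \citet[Theorem 3.2]{WW16}. Distributions with decreasing densities on bounded supports $[x_i,y_i]$ are jointly mixable if the sum of their means is at least $\sum_ix_i+\max_i(y_i-x_i)$. (Their theorem also requires this sum to be at most $\sum_iy_i-\max_i(y_i-x_i)$. This follows from the first condition, since each mean is at most $(x_i+y_i)/2$.)

\begin{lemma}\label{lem:mix}
Let $c=V(b)$, $\beta=\beta(b,c)$ and $\ell=b-|\beta|>0$. Suppose that $n=2$, or that every $q_i$ is convex on $(0,b]$. Then the laws of $q_i(\beta_i+\ell U)$, $i=1,\dots,n$, with $U$ uniform on $[0,1]$, have a coupling whose sum is $c$.
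\end{lemma}
\begin{proof}
By Lemma \ref{lem:least}(ii), $M_b(\beta)=c\ell$, so the means add up to $c$. Also,
$$c\ge\max_is_i(b,\beta)=\sum_jq_j(u_j)+\max_i\big(q_i(\beta_i)-q_i(u_i)\big),$$
which is the mean condition above.

In the convex case, add $\varepsilon(1-U)$ to each variable. The new laws have decreasing densities on bounded intervals. The left side of the mean condition grows by $n\varepsilon/2$ and the right side by $\varepsilon$, so these laws are jointly mixable. Let $\varepsilon\downarrow0$ and take a weak limit of the couplings.

If $n=2$, let $\gamma(t)=q_1(t)+q_2(b-t)$. We have $\gamma(\beta_1)=s_1(b,\beta)\le c$ and $\gamma(u_1)=s_2(b,\beta)\le c$. Lemma \ref{lem:path}, applied to $\beta$ and $(u_1,\beta_2)$, gives $\gamma\le c$ on $[\beta_1,u_1]$. The average of $\gamma$ over this interval is $c$, so $\gamma=c$ there. The counter-monotonic coupling therefore has sum $c$.
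\end{proof}

A \emph{chain} is a subset of $[0,1]\times[0,\infty]$ that is totally ordered component-wise. The next theorem is the central result of the paper.

\begin{theorem}\label{th:chain}
Let $\Gamma$ be a chain, and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item condition (A);
\item condition (B), and $n=2$;
\item condition (B), and for some $b_0\in(0,1]$, each $q_i$ is convex on $(0,b_0]$ and $c\ge V(b_0)$ for all $(b,c)\in\Gamma$.
\end{enumerate}
Then there is a single coupling with $\Psi_{b,c}(S)=G(b,c)$ for all $(b,c)\in\Gamma$.
\end{theorem}
\begin{proof}
In case (iii), first add the point $(0,V(b_0))$ to $\Gamma$. Extend $\Gamma$ to a maximal chain. This is the range of a continuous increasing path $(b(\tau),c(\tau))$, $\tau\in[0,1]$, from $(0,0)$ to $(1,\infty)$. Let $\tau^*<1$ be the last time at which $c(\tau)\le V(b(\tau))$, and let $(b^*,c^*)$ be the corresponding point. By continuity, $c^*=V(b^*)$. In case (iii) we have $c^*\ge V(b_0)$, and hence $b^*\le b_0$.

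For $\tau\ge\tau^*$, put $\beta(\tau)=\beta(b(\tau),c(\tau))$ and $u_j(\tau)=b(\tau)-\sum_{k\ne j}\beta_k(\tau)$. By Lemma \ref{lem:least}, each $\beta_i$ is continuous and decreases to $\beta_i(1)=0$, and each $u_j$ is continuous and increases to $u_j(1)=1$. We define a joint distribution as the sum of three parts.
\begin{enumerate}[(a)]
\item \emph{The core.} It has mass $b^*-|\beta(\tau^*)|$. If this mass is positive, the windows at time $\tau^*$ are coupled as in Lemma \ref{lem:mix}, with sum $c^*$.
\item \emph{The low part.} For $\tau\in[\tau^*,1]$, put mass $\d b(\tau)$ on the point $(q_1(u_1(\tau)),\dots,q_n(u_n(\tau)))$.
\item \emph{The high part.} For each $i$ and $\tau\in[\tau^*,1]$, put mass $-\d\beta_i(\tau)$ on the point whose $i$-th coordinate is $q_i(\beta_i(\tau))$ and whose $j$-th coordinate is $q_j(u_j(\tau))$ for $j\ne i$.
\end{enumerate}

We check the $j$-th marginal. The level $\beta_j(\tau)$ is used with mass $-\d\beta_j(\tau)$. The level $u_j(\tau)$ is used with mass $\d b(\tau)-\sum_{i\ne j}\d\beta_i(\tau)=\d u_j(\tau)$. Let $W_\tau$ consist of the core and all points with parameter in $[\tau^*,\tau]$. By continuity of $\beta_j$ and $u_j$, the $j$-th marginal of $W_\tau$ is the image under $q_j$ of Lebesgue measure on $[\beta_j(\tau),u_j(\tau)]$. Taking $\tau=1$ shows that we have a coupling of $\mu_1,\dots,\mu_n$. It also follows that
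$$\p(W_\tau)=b(\tau)-|\beta(\tau)|,\qquad\E[S\id_{W_\tau}]=M_{b(\tau)}(\beta(\tau)).$$

Next we locate the sums. On the low part, $S\le\sum_jq_j(u_j(\tau^*))\le c^*$. The measure $-\d\beta_i$ gives no mass to $\{\beta_i=0\}$. So by Lemma \ref{lem:least}(i), almost every high point with parameter $\tau$ has sum $c(\tau)$.

Let $\tau\ge\tau^*$. We have $S\le c(\tau)$ on $W_\tau$. The high points with parameter above $\tau$ have total mass $|\beta(\tau)|$ and sums at least $c(\tau)$. Together with $W_\tau$ they form an event of probability $b(\tau)$. Therefore
$$\Psi_{b(\tau),c(\tau)}(S)\ge c(\tau)|\beta(\tau)|+M_{b(\tau)}(\beta(\tau))\ge G(b(\tau),c(\tau)).$$
Now let $\tau<\tau^*$. The core and the high part have total mass $b^*\ge b(\tau)$ and sums at least $c^*\ge c(\tau)$. Thus $\Psi_{b(\tau),c(\tau)}(S)=b(\tau)c(\tau)\ge G(b(\tau),c(\tau))$. In both cases Lemma \ref{lem:bound} gives equality.
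\end{proof}

We call the coupling in (a)--(c) a \emph{staircase coupling} of $\Gamma$. Under (A), the vertical chain $\{1\}\times[0,\infty]$ gives the smallest sum in convex order found by \cite{WW11} and \cite{JHW16}, from which the pattern of parts (a) and (c) is borrowed. What is new is that $b$ may vary along with $c$, so that parts (b) and (c) are interleaved.

For general marginals, the functionals along a chain cannot be maximized together, even when $n=2$.

\begin{example}\label{ex:fail}
Let $\mu_1=\mu_2$ be uniform on $\{0,2,3\}$. A coupling maximizes $\Psi_{1,4}$ exactly when $S\le4$. This forces the pairs $(3,0)$, $(0,3)$ and $(2,2)$, and then $\Psi_{2/3,4}(S)=7/3$. The pairs $(2,3)$, $(3,2)$ and $(0,0)$ give the larger value $8/3$.
\end{example}

\section{Inverse S-shaped distortions}\label{sec:4}

\subsection{The minimal cost and an optimal coupling}

Let $h$ be ISS with inflection point $p$. For $r>0$, define
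$$a_r=\Leb\{t\in(0,p):h'(t)>r\},\qquad b_r=1-\Leb\{t\in(p,1):h'(t)>r\}.$$
Then $a_r$ decreases in $r$, $b_r$ increases in $r$, and $a_r\le p\le b_r$. Up to a null set, $\{h'>r\}=(0,a_r)\cup(b_r,1)$. Hence
\begin{equation}\label{eq:layer}
\EE^h[S]=\int_0^\infty\Big(m-\int_{a_r}^{b_r}q_S(t)\,\d t\Big)\d r,\qquad\int_0^\infty a_r\,\d r=h(p).
\end{equation}
For $z\ge0$ and $\rho\in[0,\infty]$, put
$$K_z(\rho)=\int_0^\rho D(b_r,z)\,\d r+\int_\rho^\infty a_r\,\d r.$$
This is a continuous $[0,\infty]$-valued function of $\rho$, with $K_z(0)=h(p)$. Let $\rho(z)$ be its smallest minimizer, and define
\begin{equation}\label{eq:I}
I(h)=\sum_{i=1}^n\int_p^1q_i(t)h'(t)\,\d t+\int_0^\infty\min_{\rho\in[0,\infty]}K_z(\rho)\,\d z.
\end{equation}

The next lemma expresses $I(h)$ as a minimum under a monotonicity constraint. Such a problem can be solved one threshold at a time, as in isotonic regression and in the ironing of \cite{My81}. Write
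\begin{equation}\label{eq:F}
F(a,b,c)=m-G(b,c)+ac=\sum_{i=1}^n\int_b^1q_i(t)\,\d t+\int_0^ca\,\d z+\int_c^\infty D(b,z)\,\d z\ge0.
\end{equation}

\begin{lemma}\label{lem:iron}
For any marginals, $I(h)$ is the minimum of $\int_0^\infty F(a_r,b_r,c_r)\,\d r$ over all increasing functions $r\mapsto c_r\in[0,\infty]$. The minimum is attained by $c_r^h=\inf\{z\ge0:\rho(z)>r\}$.
\end{lemma}
\begin{proof}
If $c$ is increasing, then $\{r:c_r\le z\}$ is an interval with endpoints $0$ and some $\rho_c(z)\in[0,\infty]$. By \eqref{eq:F} and Tonelli's theorem,
$$\int_0^\infty F(a_r,b_r,c_r)\,\d r=\sum_{i=1}^n\int_p^1q_i(t)h'(t)\,\d t+\int_0^\infty K_z(\rho_c(z))\,\d z\ge I(h).$$
We claim that $\rho(z)$ increases in $z$. Suppose that $z<z'$ and $\rho(z')<\rho(z)$. Since $\rho(z)$ is the smallest minimizer, $\int_{\rho(z')}^{\rho(z)}(D(b_r,z)-a_r)\,\d r<0$. As $D$ decreases in its second argument, the same holds with $D(b_r,z')$ in the integrand. This gives $K_{z'}(\rho(z))<K_{z'}(\rho(z'))$, a contradiction. By the claim, $\rho_{c^h}=\rho$ almost everywhere, so $c^h$ gives equality.
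\end{proof}

Let $b_h$ be a minimizer of $h(b)/b$ over $[p,1]$. Geometrically, the convex envelope of $h$ is linear on $[0,b_h]$ and equals $h$ on $[b_h,1]$.

\begin{theorem}\label{th:iss}
Let $h$ be ISS. For any marginals and any coupling, $\EE^h[S]\ge I(h)$. Suppose further that one of the following holds:
\begin{enumerate}[(i)]
\item condition (A);
\item condition (B), and $n=2$;
\item condition (B), and each $q_i$ is convex on $(0,b_h]$.
\end{enumerate}
Then the minimal value of \eqref{eq:main} is $I(h)$, and it is attained by a staircase coupling of the chain $\{(b_r,c_r^h):r>0\}$.
\end{theorem}
\begin{proof}
Given a coupling, let $c_r=q_S(a_r)$, which increases in $r$. By \eqref{eq:rvar} and Lemma \ref{lem:bound},
$$m-\int_{a_r}^{b_r}q_S(t)\,\d t=m-\Psi_{b_r,c_r}(S)+a_rc_r\ge F(a_r,b_r,c_r).$$
Integrating, and using \eqref{eq:layer} and Lemma \ref{lem:iron}, we get $\EE^h[S]\ge I(h)$.

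Both $b_r$ and $c_r^h$ increase in $r$, so the pairs $(b_r,c_r^h)$ form a chain. Suppose that Theorem \ref{th:chain} applies to it. For the resulting coupling, \eqref{eq:rvar} yields
$$m-\int_{a_r}^{b_r}q_S(t)\,\d t\le m-\Psi_{b_r,c_r^h}(S)+a_rc_r^h=F(a_r,b_r,c_r^h)$$
for all $r$. Hence $\EE^h[S]\le I(h)$. This settles cases (i) and (ii).

In case (iii), it remains to check that $c_r^h\ge V(b_h)$ for all $r$. Let $\kappa=h(b_h)/b_h$. The point $b_h$ maximizes the concave function $\kappa b-h(b)$ on $[p,1]$. So $h'\le\kappa$ on $(p,b_h)$ and $h'\ge\kappa$ on $(b_h,1)$. It follows that $b_r\le b_h$ for $r<\kappa$, and
$$\int_0^\kappa b_r\,\d r=\kappa b_h-\big(h(b_h)-h(p)\big)=h(p).$$
Let $z<V(b_h)$. By \eqref{eq:D}, $D(b_r,z)=b_r\ge a_r$ for $r<\kappa$. Thus $K_z(\rho)\ge h(p)$ for $\rho\le\kappa$. For $\rho>\kappa$ we have $K_z(\rho)\ge\int_0^\kappa b_r\,\d r=h(p)$ as well. Therefore $\rho(z)=0$, which proves $c_r^h\ge V(b_h)$.
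\end{proof}

\begin{remark}
Condition (iii) asks only that the densities decrease above their $(1-b_h)$-quantiles. For the weighting function $h(t)=t^\gamma/(t^\gamma+(1-t)^\gamma)^{1/\gamma}$ of \cite{TK92} with $\gamma=0.61$, one has $b_h\approx0.76$. The theorem then covers any number of log-normal marginals with shape parameters $\sigma_i\ge0.75$ and arbitrary scales.
\end{remark}

\begin{remark}
If $h'(p^+)\ge h'(0^+)$, then for each $r$ either $b_r=p$ or $a_r=0$. We may then use the chain $(\{p\}\times[0,\infty])\cup([p,1]\times\{\infty\})$, which does not depend on the marginals. For $n=2$, its staircase coupling is comonotonic on the lowest $1-p$ of the mass and counter-monotonic on the rest. This is the universally optimal copula $C_p^\pm$ of \cite{LWWZ23}.
\end{remark}

\subsection{Strong duality}

\cite{LWWZ23} used Kantorovich potentials as dual variables, and observed that even weak duality can then fail when $h$ is not convex. We use distortion functions instead. Let $\mathcal D_h$ be the set of tuples $(g_1,\dots,g_n)$ of distortion functions such that
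$$\sum_{i=1}^n\EE^{g_i}[Y_i]\le\EE^h[Y_1+\dots+Y_n]\quad\mbox{for all integrable }Y_1,\dots,Y_n\ge0.$$
The bound of \cite{WXZ19} corresponds to taking every $g_i$ equal to the convex envelope of $h$.

Lemma \ref{lem:bound} supplies many other elements. Let $e_{a,b}(t)=t\wedge a+(t-b)_+$, so that $h=\int_0^\infty e_{a_r,b_r}\,\d r$. The lemma says that $(e_{\beta_i,u_i})_{i}$ belongs to $\mathcal D_{e_{|\beta|,b}}$. Hence, for a finite measure $\Lambda$ on the pairs $(b,\beta)$ with $\beta\in\Delta_b$,
\begin{equation}\label{eq:Lambda}
g_i=\int e_{\beta_i,u_i}\,\d\Lambda,~~i=1,\dots,n,\quad\mbox{defines an element of $\mathcal D_h$ if}\quad\int e_{|\beta|,b}\,\d\Lambda\le h.
\end{equation}

\begin{theorem}\label{th:dual}
Let $h$ be ISS, and assume (i), (ii) or (iii) of Theorem \ref{th:iss}. Then
$$\min_{X_1\lawis\mu_1,\dots,X_n\lawis\mu_n}\EE^h[X_1+\dots+X_n]=\sup_{(g_1,\dots,g_n)\in\mathcal D_h}\sum_{i=1}^n\EE^{g_i}[X_i].$$
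The supremum may be restricted to tuples of the form \eqref{eq:Lambda}.
\end{theorem}
\begin{proof}
The inequality $\ge$ holds by definition. By Theorem \ref{th:iss}, it suffices to find tuples of the form \eqref{eq:Lambda} whose values approach $I(h)$.

For an integer $N\ge1$, let $\delta=2^{-N}$, $J=N2^N$, $a^k=a_{k\delta}$ and $b^k=b_{k\delta}$. Put
$$I_N=\inf\Big\{\delta\sum_{k=1}^JF(a^k,b^k,c_k):0\le c_1\le\dots\le c_J<\infty\Big\}\ge0.$$
By \eqref{eq:G}, $F(a^k,b^k,c)$ is the maximum of $\int\big(m-M_{b^k}(\beta)+c(a^k-|\beta|)\big)\,\d\pi_k$ over probability measures $\pi_k$ on $\Delta_{b^k}$. These measures form a compact convex set, and the expression is continuous and affine in each of $c$ and $\pi_k$. By the minimax theorem (\cite{S58}), there are $\pi_1,\dots,\pi_J$ such that
$$I_N=\delta\sum_k\int(m-M_{b^k})\,\d\pi_k+\inf_{0\le c_1\le\dots\le c_J}\delta\sum_kc_k(a^k-\bar a^k),\qquad\bar a^k=\int|\beta|\,\d\pi_k.$$
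The last infimum is finite and is taken over a cone. So it is zero, and $\sum_{k\ge j}\bar a^k\le\sum_{k\ge j}a^k$ for all $j$. Given $t\in[0,1]$, choose $j\in\{1,\dots,J+1\}$ such that $a^k>t$ exactly when $k<j$. Then
$$\sum_k\int(t\wedge|\beta|)\,\d\pi_k\le(j-1)t+\sum_{k\ge j}\bar a^k\le\sum_k(t\wedge a^k).$$
Let $\Lambda$ be the sum over $k$ of the laws of $(b^k,\beta)$ under $\pi_k$, multiplied by $\delta$. Since $e_{a_r,b_r}$ decreases in $r$, we obtain $\int e_{|\beta|,b}\,\d\Lambda\le\delta\sum_ke_{a^k,b^k}\le h$. The tuple defined by $\Lambda$ has value $\delta\sum_k\int(m-M_{b^k})\,\d\pi_k=I_N$.

It remains to show that $\liminf_NI_N\ge I(h)$. Choose $(c_k)$ within $1/N$ of $I_N$. Define step functions of $r$ equal to $(a^k,b^k,c_k)$ on $((k-1)\delta,k\delta]$, and to $(0,1,\infty)$ on $(N,\infty)$, where $F$ vanishes. The first two components converge almost everywhere to $(a_r,b_r)$. By Helly's theorem, any subsequence has a further subsequence along which the third converges to an increasing $[0,\infty]$-valued function. The function $F$ is lower semicontinuous, because $ac$ is lower semicontinuous and $G$ is upper semicontinuous. For the latter, $G$ is continuous where $c<\infty$, and $G(b,c)\le M_b(0)=G(b,\infty)$. Fatou's lemma and Lemma \ref{lem:iron} complete the proof.
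\end{proof}

\section{S-shaped criteria and risk aggregation}\label{sec:5}

In risk aggregation one wants the largest value of a risk measure. Let $h$ be SS with inflection point $p$, and now define
$$a_r=p-\Leb\{t\in(0,p):h'(t)>r\},\qquad b_r=p+\Leb\{t\in(p,1):h'(t)>r\},$$
so that $\{h'>r\}=(a_r,b_r)$ up to a null set. In this section, $b_h$ is a maximizer of $h(b)/b$ over $[p,1]$.

\begin{theorem}\label{th:ss}
Let $h$ be SS with $h'\le L<\infty$. For any marginals and any coupling,
\begin{equation}\label{eq:ss}
\EE^h[S]\le\int_0^\infty\max_{\rho\in[0,L]}\int_0^\rho\big(D(b_r,z)-a_r\big)\,\d r\,\d z.
\end{equation}
Under (i), (ii) or (iii) of Theorem \ref{th:iss}, equality is attained by a staircase coupling.
\end{theorem}
\begin{proof}
The function $g(t)=Lt-h(t)$ is an ISS distortion function, $\EE^g[S]=Lm-\EE^h[S]$, and $b_h$ minimizes $g(b)/b$ over $[p,1]$. The pair associated with $g$ in Section \ref{sec:4} is $(a_{L-r},b_{L-r})$ for almost every $r<L$, and $(0,1)$ for $r\ge L$. So the function $K_z$ of $g$ increases on $[L,\infty]$, and for $\rho\le L$,
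$$K_z(\rho)=\int_0^LD(b_r,z)\,\d r-\int_0^{L-\rho}\big(D(b_r,z)-a_r\big)\,\d r.$$
The first term integrates over $z$ to $\int_0^LM_{b_r}(0)\,\d r$. Adding $\sum_i\int_p^1q_i(t)g'(t)\,\d t$ to this gives $Lm$. Thus $Lm-I(g)$ is the right side of \eqref{eq:ss}, and Theorem \ref{th:iss} applies.
\end{proof}

RVaR is the case in which $h'$ is constant on an interval $(a,b)$ and zero elsewhere. The right side of \eqref{eq:ss} then becomes $(b-a)^{-1}\int_0^\infty(D(b,z)-a)_+\,\d z$. Under (A), this is the worst-case RVaR of \cite{BLLW25} in a different form. Theorem \ref{th:ss} extends it to all bounded unimodal weights on the quantiles.

Theorem \ref{th:chain} also solves a classic transport problem whose objective is neither submodular nor supermodular. Let $v:[0,\infty)\to[0,\infty)$ be continuous and increasing with $v(0)=0$. Suppose that $v$ is convex on $[0,z_0]$ and concave on $[z_0,\infty)$, like the value function of prospect theory with reference point $z_0$. For $r>0$, put
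$$l_r=z_0-\Leb\{z\in(0,z_0):v'(z)>r\},\qquad c_r=z_0+\Leb\{z>z_0:v'(z)>r\}.$$

\begin{theorem}\label{th:utility}
Assume (A), or (B) with $n=2$. Then the maximum of $\E[v(S)]$ over all couplings is attained by a staircase coupling, and it equals
$$\max\Big\{\int_0^\infty\big(G(b_r,c_r)-l_rb_r\big)\,\d r:~r\mapsto b_r\in[0,1]\mbox{ is decreasing}\Big\}.$$
\end{theorem}
\begin{proof}
We have $v(S)=\int_0^\infty(S\wedge c_r-l_r)_+\,\d r$ and
\begin{equation}\label{eq:util}
\E[(S\wedge c_r-l_r)_+]=\max_{b\in[0,1]}\{\Psi_{b,c_r}(S)-l_rb\},
\end{equation}
with the maximum attained at $b=\p(S>l_r)$. If $b_r$ is decreasing, the pairs $(b_r,c_r)$ form a chain. By Theorem \ref{th:chain} and \eqref{eq:util}, its staircase coupling satisfies $\E[v(S)]\ge\int_0^\infty(G(b_r,c_r)-l_rb_r)\,\d r$.

Conversely, $v$ has at most linear growth, so an optimal coupling exists by weak compactness and uniform integrability. For this coupling, $b_r=\p(S>l_r)$ is decreasing. By \eqref{eq:util} and Lemma \ref{lem:bound}, the integral for this choice is at least the optimal value.
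\end{proof}

\section{An example}\label{sec:6}

Take the ISS distortion with $h'(t)=|2-4t|$ and $p=1/2$. \citet[Example 2]{LWWZ23} used it to show that $C_{1/2}^\pm$ need not be optimal. Let $n=2$ and let both marginals be standard exponential, so that $q_i(t)=-\log t$. For $r\le2$ we have $b_r=(2+r)/4$ and $a_r=1-b_r$. With $y=4e^{-z}$, formula \eqref{eq:D} gives $D(b,z)=b-\sqrt{(b^2-y)_+}$, and therefore
$$K_z(\rho)=\frac12+4\int_{1/2}^{b_\rho}\Big(2t-1-\sqrt{(t^2-y)_+}\Big)\d t,\qquad\rho\le2.$$
The function $K_z$ increases for $\rho>2$. Its minimum is attained either at $\rho=0$ or where $b_\rho$ is the larger root of $(1-b)(3b-1)=y$. The switch occurs when this root is $\bar b\approx0.754$, which solves
$$(1-b)(3b-1)\log\frac{3b-1}{1-b}=2b-1.$$
The optimal chain is thus constant at $c^*\approx2.555$ for $b\le\bar b$. For $b>\bar b$ it follows the curve $c=-\log((1-b)(3b-1)/4)$.

In the optimal coupling, $X_1=X_2$ with probability about $0.443$, and $S=c^*$ with probability about $0.311$. A value of $X_1$ among its lowest $37\%$ is matched with an equal value of $X_2$ with probability $2/3$, and with a large value with probability $1/3$. Table \ref{tab:1} compares the minimal cost, rounded from \eqref{eq:I}, with the earlier candidates and the earlier lower bound.

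\begin{table}[ht]
\centering\def\arraystretch{1.25}
\begin{tabular}{l|c}
Coupling or bound & $\EE^h[X_1+X_2]$\\\hline
Comonotonic coupling & $2.386$\\
Counter-monotonic coupling & $2.203$\\
Copula $C_{1/2}^\pm$ of \cite{LWWZ23} & $2.079$\\
Staircase coupling (optimal) & $1.926$\\
Lower bound of \cite{WXZ19} & $1.693$\\\hline
\end{tabular}
\caption{Two standard exponential marginals and $h'(t)=|2-4t|$}\label{tab:1}
\end{table}

\section{Concluding remarks}\label{sec:7}

For marginals with decreasing densities, the linear-cost problem is now solved for every ISS distortion and every $n$, with a formula, an optimizer and a dual. The same is true for convex transforms of the normal law under the stated conditions. Several questions remain.

First, the tail condition under (B) for $n\ge3$ is needed only to mix the core in Lemma \ref{lem:mix}. Joint mixability of those windows would remove it. Example \ref{ex:fail} shows that Theorem \ref{th:chain} cannot hold without some assumption on the marginals.

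Second, we minimized ISS criteria and maximized SS criteria, which are the two directions of the main theorems of \cite{LWWZ23}. For bounded risks, a change of sign gives the opposite directions for increasing densities. The opposite directions for decreasing densities are not covered.

Third, if $h$ has several inflection points, the level sets of $h'$ have more components and no longer lead to a chain. The same obstacle appears when a non-linear utility is combined with a distortion. These cases, and non-linear costs, seem to need a different idea.

\begin{thebibliography}{99}\small

\bibitem[Bernard et al.(2014)]{BJW14} Bernard, C., Jiang, X. and Wang, R. (2014). Risk aggregation with dependence uncertainty. \emph{Insurance: Mathematics and Economics}, 54, 93--108.

\bibitem[Blanchet et al.(2025)]{BLLW25} Blanchet, J., Lam, H., Liu, Y. and Wang, R. (2025). Convolution bounds on quantile aggregation. \emph{Operations Research}; arXiv:2007.09320.

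\bibitem[Cottle and Veinott(1972)]{CV72} Cottle, R. W. and Veinott, A. F. (1972). Polyhedral sets having a least element. \emph{Mathematical Programming}, 3, 238--249.

\bibitem[Embrechts et al.(2018)]{ELW18} Embrechts, P., Liu, H. and Wang, R. (2018). Quantile-based risk sharing. \emph{Operations Research}, 66, 936--949.

\bibitem[Jakobsons et al.(2016)]{JHW16} Jakobsons, E., Han, X. and Wang, R. (2016). General convex order on risk aggregation. \emph{Scandinavian Actuarial Journal}, 2016(8), 713--740.

\bibitem[Lin et al.(2026)]{LSW26} Lin, L., Sun, L. and Wang, R. (2026). Optimal transport and risk measurement for order statistics. arXiv:2611.39372.

\bibitem[Liu et al.(2023)]{LWWZ23} Liu, H., Wang, B., Wang, R. and Zhuang, S. C. (2023). Distorted optimal transport. arXiv:2308.11238.

\bibitem[Liu et al.(2025)]{LLT25} Liu, P., Liu, Y. and Teng, H. (2025). Extended convolution bounds on the Fr\'echet problem: Robust risk aggregation and risk sharing. arXiv:2511.21929.

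\bibitem[Makarov(1981)]{M81} Makarov, G. D. (1981). Estimates for the distribution function of a sum of two random variables when the marginal distributions are fixed. \emph{Theory of Probability and its Applications}, 26, 803--806.

\bibitem[Myerson(1981)]{My81} Myerson, R. B. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6, 58--73.

\bibitem[R\"uschendorf(1982)]{R82} R\"uschendorf, L. (1982). Random variables with maximum sums. \emph{Advances in Applied Probability}, 14, 623--632.

\bibitem[Sion(1958)]{S58} Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8, 171--176.

\bibitem[Tversky and Kahneman(1992)]{TK92} Tversky, A. and Kahneman, D. (1992). Advances in prospect theory: Cumulative representation of uncertainty. \emph{Journal of Risk and Uncertainty}, 5, 297--323.

\bibitem[van Zwet(1964)]{vZ64} van Zwet, W. R. (1964). \emph{Convex Transformations of Random Variables}. Mathematisch Centrum, Amsterdam.

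\bibitem[Villani(2009)]{V09} Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

\bibitem[Wang and Wang(2011)]{WW11} Wang, B. and Wang, R. (2011). The complete mixability and convex minimization problems with monotone marginal densities. \emph{Journal of Multivariate Analysis}, 102, 1344--1360.

\bibitem[Wang and Wang(2016)]{WW16} Wang, B. and Wang, R. (2016). Joint mixability. \emph{Mathematics of Operations Research}, 41, 808--826.

\bibitem[Wang et al.(2013)]{WPY13} Wang, R., Peng, L. and Yang, J. (2013). Bounds for the sum of dependent risks and worst Value-at-Risk with monotone marginal densities. \emph{Finance and Stochastics}, 17, 395--417.

\bibitem[Wang et al.(2019)]{WXZ19} Wang, R., Xu, Z. Q. and Zhou, X. Y. (2019). Dual utilities on risk aggregation under dependence uncertainty. \emph{Finance and Stochastics}, 23, 1025--1048.

\bibitem[Wang and Zhang(2026)]{WZ26} Wang, R. and Zhang, Z. (2026). Diamond transports in quadratic-form and distorted optimal transport. arXiv:2607.22589.

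\end{thebibliography}

\end{document}
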